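\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\avg}[1]{\langle#1\rangle_B}

\title[Maximal operators for rotation-invariant measures]{Non-centered maximal operators for rotation-invariant measures: a characterization of $L^p$ boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the rotation-invariant measures $\mu$ on $\R^d$, $d\ge2$, whose non-centered Hardy--Littlewood maximal operator over Euclidean balls is bounded on $L^p(d\mu)$, for each $1<p<\infty$. No regularity, monotonicity or support condition is imposed on $\mu$. Boundedness is equivalent to a one-dimensional reverse H\"older inequality, and also to the weak type $(p,p)$ estimate on radial functions. This is the counterpart for $p>1$ of the weak type $(1,1)$ theorem of Vargas. We also characterize restricted weak type, and show that every $p_0\in(1,\infty)$ is the critical exponent of some radially decreasing density.
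\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A basic problem about the Hardy--Littlewood maximal operator is to decide for which measures the maximal theorem holds. For a locally finite Borel measure $\mu$ on $\R^d$, let
\begin{equation}\label{eq:def}
 M_\mu f(x)=\sup_{B\ni x}\frac1{\mu(B)}\int_B|f|\,d\mu ,
\end{equation}
where $B$ runs over the open Euclidean balls of positive measure. This operator is of weak type $(1,1)$ when $d=1$ or when $\mu$ is doubling. Sj\"ogren \cite{Sj} showed that the estimate fails for the Gaussian measure in the plane.

Much of the subsequent work concerns rotation-invariant measures. For $p=1$, Vargas \cite{V} proved that such a measure, if positive on nonempty open sets, gives a weak type $(1,1)$ operator exactly when it is doubling away from the origin; see \cite{SW} for an extension in the plane. For $p>1$ the known results are partial. Forzani, Scotto, Sj\"ogren and Urbina \cite{FSSU} obtained $L^p$ boundedness for the Gaussian measure. Sj\"ogren and Soria \cite{SS} found the sharp Gaussian endpoint, of weak type $L(\log L)^{(d+1)/2}$, and gave a sufficient condition for other radial densities. Further classes were treated by Infante and Soria \cite{IS}. On the negative side, Infante \cite{In} answered a question from \cite{SS} by constructing a positive, radially decreasing density for which weak type $(p,p)$ fails for all $p<\infty$. An overview is given in \cite[Section~3]{HLP}. To our knowledge, no necessary and sufficient condition has been available for any $1<p<\infty$, even among radially decreasing densities.

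In this paper we give such a condition for all rotation-invariant measures and all $1<p<\infty$. The setting below also covers real hyperbolic space. Throughout,
\[
 d\ge2,\qquad 0<R\le\infty,\qquad X=\{x\in\R^d:|x|<R\},
\]
and $\mu$ is a rotation-invariant Borel measure on $X$, finite on compact sets. The supremum in \eqref{eq:def} is taken over the family $\cB$ of open Euclidean balls $B$ with $\overline B\subset X$ and $\mu(B)>0$. The Euclidean problem is the case $R=\infty$. For $R=1$ we are averaging over the geodesic balls of the Poincar\'e model.

Let $\sigma$ be the normalized surface measure on the unit sphere $S$. For $B\in\cB$, let $B^*$ be the union of all rotations of $B$ about the origin, and put
\[
 w_B(x)=\sigma\{\omega\in S:|x|\omega\in B\}.
\]
Thus $w_B(x)$ is the proportion of the sphere of radius $|x|$ that lies in $B$. Our main result is the following.

\begin{theorem}\label{thm:main}
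Let $1<p<\infty$ and $p'=p/(p-1)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_\mu$ is bounded on $L^p(d\mu)$.
\item $M_\mu$ is of weak type $(p,p)$.
\item $M_\mu$ is of weak type $(p,p)$ on radial functions.
\item There is a constant $C$ such that
\begin{equation}\label{eq:RH}
 \left(\frac1{\mu(B^*)}\int_{B^*}w_B^{p'}\,d\mu\right)^{1/p'}
 \le C\,\frac{\mu(B)}{\mu(B^*)},\qquad B\in\cB .
\end{equation}
\end{enumerate}
When they hold, $M_\mu$ is also bounded on $L^{p-\varepsilon}(d\mu)$ for some $\varepsilon>0$.
\end{theorem}

Since $\mu(B)=\int w_B\,d\mu$, condition \eqref{eq:RH} is a reverse H\"older inequality. It is explicit and involves only the radial variable. For instance, if $0\notin B$ and $B^*=\{a<|x|<b\}$, then $w_B(x)$ is comparable on $B^*$ to $[(|x|-a)(b-|x|)/(b|x|)]^{(d-1)/2}$. On general metric measure spaces, (b) does not imply (a); see \cite{K}.

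Our second result treats the endpoints. For $\beta>0$, put $\Phi_\beta(y)=y(1+\log^+y)^\beta$ and consider the inequality
\begin{equation}\label{eq:modular}
 \mu\{M_\mu f>\lambda\}\le C\int_X\Phi_\beta(|f|/\lambda)\,d\mu,\qquad\lambda>0 .
\end{equation}

\begin{theorem}\label{thm:endpoint}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $1<p<\infty$, $M_\mu$ is of restricted weak type $(p,p)$ if and only if
\begin{equation}\label{eq:restricted}
 \frac{\mu(B\cap E)}{\mu(B)}\le C\left(\frac{\mu(E)}{\mu(B^*)}\right)^{1/p}
\end{equation}
for all $B\in\cB$ and all radial Borel sets $E\subset B^*$.
\item $M_\mu$ is bounded on $L^p(d\mu)$ for some $p<\infty$ if and only if there are $\alpha\in(0,1)$ and $C\ge1$ such that $\mu\{M_\mu\one_E>\alpha\}\le C\mu(E)$ for all radial Borel sets $E$.
\item If \eqref{eq:modular} holds for radial functions with exponent $\beta$, then it holds for all functions with exponent $\beta+1$.
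\end{enumerate}
\end{theorem}

For doubling measures, Tauberian criteria like (ii) were proved in \cite{HLP}. The increment $1$ in (iii) cannot be lowered in general; see Remark~\ref{rem:examples}.

By Theorem~\ref{thm:main}, the finite exponents $p>1$ for which $M_\mu$ is bounded form an interval $(p_0,\infty)$, possibly empty. Critical exponents $1<p_0<\infty$ are known on hyperbolic spaces \cite{Io} and on cuspidal manifolds \cite{Li}. All of them occur already for radially decreasing densities on $\R^d$.

\begin{theorem}\label{thm:examples}
Let $N>(d+1)/2$ and $p_N=(2N-2)/(2N-d-1)$. Suppose that $d\mu=\gamma(|x|)\,dx$ and that $(t^{d-1}\gamma(t))^{-1/N}$ is convex on $(0,R)$. Then $M_\mu$ is of restricted weak type $(p_N,p_N)$ and is bounded on $L^p(d\mu)$ for $p>p_N$. For $R=\infty$ there is a continuous, positive, nonincreasing $\gamma$ of this kind for which $M_\mu$ is not of weak type $(p_N,p_N)$.
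\end{theorem}

We cut each ball by the spheres $|x|=t$ and estimate the integral over each section by a maximal operator in the angular variable. The method of slicing along the level sets of the density, comparing the sections with rectangles and applying a maximal operator within the slices is used for exponential and Laguerre-type measures in \cite{NSSS,BL}. For earlier radial arguments see \cite{FSSU,SS}.

The difficulty is that the section through the point $x$ may be much wider than the sections that carry the mass of the ball. For the Gaussian and exponential measures, the decay of the density compensates for this. Here there may be no density at all. We instead attach to each ball a rectangle in polar coordinates of comparable measure, and prove that the measure of any union of balls is controlled by that of the union of their rectangles (Proposition~\ref{prop:cover}). This covering estimate is in the spirit of Journ\'e's lemma \cite{J}.

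Section~\ref{sec:prelim} describes the sections and reduces \eqref{eq:RH} to a tail condition. The covering estimate and Theorem~\ref{thm:main} are proved in Section~\ref{sec:strong}, and the other two theorems in Section~\ref{sec:endpoint}.

\section{Preliminaries and reductions}\label{sec:prelim}

\subsection{Notation}

Put $m=(d-1)/2$. Implicit constants depend only on $d$, on the exponents, and on the constants in the hypotheses in force. The closed caps $D(\omega,\rho)=\{\omega'\in S:|\omega'-\omega|\le\rho\}$ satisfy $\sigma(D(\omega,\rho))\simeq\min\{\rho,1\}^{2m}$.

Let $\nu$ be the image of $\mu$ under $x\mapsto|x|$, and give $Y=[0,R)\times S$ the measure $\tmu=\nu\otimes\sigma$. By rotation invariance, $(t,\omega)\mapsto t\omega$ carries $\tmu$ to $\mu$. We identify functions and sets in $X$ with their pullbacks to $Y$. For $U\subset Y$ we write $U_\omega=\{t:(t,\omega)\in U\}$.

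For a Borel function $f$ on $Y$, let
\[
 M_Sf(t,\omega)=\sup_{\rho>0}\frac1{\sigma(D(\omega,\rho))}\int_{D(\omega,\rho)}|f(t,\omega')|\,d\sigma(\omega').
\]
The maximal theorem on $S$, integrated in $t$, gives
\begin{equation}\label{eq:MS}
 \tmu\{M_Sf>s\}\lesssim\frac1s\int_{\{|f|>s/2\}}|f|\,d\tmu,\qquad s>0 .
\end{equation}

Every finite family of intervals has a subfamily with the same union in which no point lies in more than two intervals. We call it a \emph{reduced subfamily}.

\subsection{Sections of balls}

Let $B$ have center $z$ and radius $r$. Write $z=|z|\omega_B$ with $\omega_B\in S$, and set $a=|z|-r$, $b=|z|+r$. Define an interval $I_B$ and a function $h_B\colon I_B\to(0,1]$ by
\begin{align*}
 I_B&=(a,b),& h_B(t)&=\frac{(t-a)(b-t)}{t(a+b)}=1-\frac{t+ab/t}{a+b}&&\text{if }a\ge0,\\
 I_B&=[0,b),& h_B(t)&=\min\Big\{1,\frac{b-t}{a+b}\Big\}&&\text{if }a<0,
\end{align*}
with $h_B=1$ if $z=0$. Then $h_B$ is concave and $B^*=\{x:|x|\in I_B\}$. Level sets of $h_B$ are always understood as subsets of $I_B$.

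\begin{lemma}\label{lem:sections}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $t\in I_B$,
\[
 D\big(\omega_B,\sqrt{h_B(t)}\big)\subset\{\omega:t\omega\in B\}\subset D\big(\omega_B,2\sqrt{h_B(t)}\big).
\]
In particular, $w_B(x)\simeq h_B(|x|)^m$ on $B^*$.
\item If $0\le\ell<\sup h_B$, there is a ball $B'\subset B^*$ such that $I_{B'}=\{h_B>\ell\}$ and $h_B-\ell=(1-\ell)h_{B'}$ on $I_{B'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cases $z=0$ and $t=0$ are clear. Otherwise, the identity $|t\omega-z|^2=(t-|z|)^2+t|z||\omega-\omega_B|^2$ shows that
\[
 t\omega\in B\quad\Longleftrightarrow\quad
 |\omega-\omega_B|^2<2\,\frac{t-a}{t}\,\frac{b-t}{a+b}.
\]
This settles the case $a\ge0$. If $a<0$, then $(t-a)/t>1$, which gives the first inclusion. The second is trivial when $h_B(t)=1$. When $h_B(t)<1$ we have $t>-a$, so $(t-a)/t<2$, and the second inclusion follows.

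(ii) If $a\ge0$, let $a'<b'$ be the roots of $t^2-(1-\ell)(a+b)t+ab$. They lie in $[a,b]$, and
\[
 h_B(t)-\ell=\frac{(t-a')(b'-t)}{t(a+b)},\qquad a'+b'=(1-\ell)(a+b).
\]
If $a<0$, put $a'=a$ and $b'=b-\ell(a+b)$. Again $a'+b'=(1-\ell)(a+b)$, and $h_B-\ell=\min\{1-\ell,(b'-t)/(a+b)\}$. In both cases the ball with parameters $a',b'$ has the stated properties.
\end{proof}

The next lemma selects intervals at a fixed level of $h_B$ while controlling the overlap of the larger intervals $I_B$.

\begin{lemma}\label{lem:overlap}
Let $\ell>0$, and let $\cF$ be a finite family of balls with $\sup h_B>2\ell$. There is $\cF'\subset\cF$ such that
\[
 \bigcup_{B\in\cF'}\{h_B>\ell\}=\bigcup_{B\in\cF}\{h_B>\ell\},\qquad \sum_{B\in\cF'}\one_{I_B}\le6 .
\]
\end{lemma}

\begin{proof}
We may assume $\ell<1/2$. Let $\cF'$ correspond to a reduced subfamily of the intervals $\{h_B>\ell\}$. For $a\le0$ such an interval contains all small $t>0$, so at most two balls of $\cF'$ have $a\le0$.

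Define $\delta>0$ by $\cosh\delta=1/(1-\ell)$. For a ball with $a>0$, write $t=\sqrt{ab}\,e^u$ and $b=\sqrt{ab}\,e^L$. Then
\[
 I_B=\{|u|<L\},\qquad h_B=1-\frac{\cosh u}{\cosh L},\qquad \{h_B>\ell\}=\{|u|<L'\},
\]
where $\cosh L'=(1-\ell)\cosh L$. The assumption $\sup h_B>2\ell$ means that $(1-2\ell)\cosh L>1$. Therefore
\[
 \cosh L'>\frac{1-\ell}{1-2\ell}>\cosh\delta,\qquad
 \cosh L=\cosh L'\cosh\delta\le\cosh(L'+\delta).
\]
So $L'>\delta$ and $L\le L'+\delta$. It follows that if $t\in I_B$, then $te^{\delta}$ or $te^{-\delta}$ lies in $\{h_B>\ell\}$. For a given $t$ this happens for at most four balls of $\cF'$.
\end{proof}

\subsection{Reduction to a tail condition}

For $B\in\cB$ we have $0<\nu(I_B)<\infty$. Set
\[
 \avg{g}=\frac1{\nu(I_B)}\int_{I_B}g\,d\nu,\qquad \eta_B=\avg{h_B^m}^{1/m}\in(0,1].
\]
By Lemma~\ref{lem:sections}(i),
\begin{equation}\label{eq:mass}
 \mu(B^*)=\nu(I_B),\qquad \mu(B)\simeq\eta_B^m\,\nu(I_B).
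\end{equation}
We say that $\mu$ satisfies $(W_q)$ if there is a constant $A$ such that
\[
 \nu\{h_B>s\eta_B\}\le As^{-q}\,\nu(I_B),\qquad s>0,\quad B\in\cB .
\]

Let $H_B\colon(0,1)\to(0,1]$ be the right-continuous decreasing rearrangement of $h_B$ with respect to the normalized measure $\nu/\nu(I_B)$ on $I_B$. Thus
\begin{equation}\label{eq:rearr}
 H_B(u)>\ell\quad\Longleftrightarrow\quad\nu\{h_B>\ell\}>u\,\nu(I_B).
\end{equation}
The following is a self-improvement lemma of Gehring type \cite{G}. It requires no doubling property and allows $\nu$ to have atoms, because Lemma~\ref{lem:sections}(ii) replaces the usual stopping argument.

\begin{lemma}\label{lem:improve}
Let $q>0$, $0<c<1$ and $K\ge1$, and suppose that
\begin{equation}\label{eq:quantile}
 \int_0^1H_B(u)^q\,du\le KH_B(c)^q,\qquad B\in\cB .
\end{equation}
Then $(W_{q_1})$ holds for some $q_1>q$.
\end{lemma}

\begin{proof}
Fix $B\in\cB$ and write $H=H_B$. Let $0<u<1$ and $0\le\ell<H(u)$. By \eqref{eq:rearr}, $\tau=\nu\{h_B>\ell\}/\nu(I_B)$ lies in $(u,1]$. The ball $B'$ of Lemma~\ref{lem:sections}(ii) therefore belongs to $\cB$, and $(1-\ell)H_{B'}(y)=H(\tau y)-\ell$ for $0<y<1$. Applying \eqref{eq:quantile} to $B'$ gives
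\[
 \int_0^u(H-H(u))^q\le\int_0^\tau(H-\ell)^q\le K\tau\,(H(c\tau)-\ell)^q .
\]
If $c\tau\ge u$, the right side is at most $K(H(u)-\ell)^q$. If $c\tau<u$, it is at most $Kc^{-1}uH(cu)^q$. Letting $\ell\uparrow H(u)$, we find that the left side is at most $Kc^{-1}uH(cu)^q$. Hence
\[
 \Psi(u):=\int_0^uH^q\le K_1uH(cu)^q,\qquad K_1=2^q(Kc^{-1}+1).
\]
By \eqref{eq:quantile}, this holds for $u=1$ as well.

Since $H$ is nonincreasing,
\[
 \Psi(u)-\Psi(cu/2)\ge\frac{cu}2H(cu)^q\ge\frac c{2K_1}\Psi(u).
\]
Thus $\Psi(cu/2)\le\theta\Psi(u)$, where $\theta=1-c/(2K_1)\in(1/2,1)$. Define $\delta\in(0,1)$ by $(c/2)^\delta=\theta$. Iterating, and using $cH(c)^m\le\eta_B^m$, we obtain
\[
 uH(u)^q\le\Psi(u)\le\theta^{-1}u^\delta\Psi(1)\lesssim u^\delta H(c)^q\lesssim u^\delta\eta_B^q .
\]
So $H(u)\lesssim u^{-1/q_1}\eta_B$ with $q_1=q/(1-\delta)$. By \eqref{eq:rearr}, this is $(W_{q_1})$.
\end{proof}

\begin{lemma}\label{lem:RHtoW}
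If \eqref{eq:RH} holds, then $(W_{q_1})$ holds for some $q_1>mp'$.
\end{lemma}

\begin{proof}
Put $q=mp'$. By Lemma~\ref{lem:sections}(i) and \eqref{eq:mass}, condition \eqref{eq:RH} says that $(\int_0^1H_B^q)^{1/p'}\le C_1\eta_B^m$. H\"older's inequality on $(0,c)$ gives
\[
 \eta_B^m=\int_0^1H_B^m\le c^{1/p}C_1\eta_B^m+H_B(c)^m .
\]
Choose $c\in(0,1)$ with $c^{1/p}C_1\le1/2$. Then $\eta_B^m\le2H_B(c)^m$, so \eqref{eq:quantile} holds and Lemma~\ref{lem:improve} applies.
\end{proof}

\section{Proof of the $L^p$ characterization}\label{sec:strong}

\subsection{A covering estimate}

To each $B\in\cB$ we attach the rectangle
\[
 \Gamma_B=I_B\times D(\omega_B,\sqrt{\eta_B})\subset Y .
\]
By \eqref{eq:mass}, $\tmu(\Gamma_B)\simeq\mu(B)$. The ball itself may be far wider than $\Gamma_B$ in the angular variable.

\begin{proposition}\label{prop:cover}
Assume $(W_q)$ for some $q>m$. Then every finite family $\cF\subset\cB$ satisfies
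\[
 \mu\Big(\bigcup_{B\in\cF}B\Big)\lesssim\tmu\Big(\bigcup_{B\in\cF}\Gamma_B\Big).
\]
\end{proposition}

\begin{proof}
Put $\Omega=\bigcup_{B\in\cF}\Gamma_B$. For $B\in\cF$, define the integer $n(B)\ge1$ and $\rho_B=2^{-n(B)}$ by
\begin{equation}\label{eq:rho}
 2\rho_B\le\sqrt{\eta_B}<4\rho_B .
\end{equation}
By Lemma~\ref{lem:sections}(i), $B$ is covered by the sets
\[
 P_0(B)=I_B\times D(\omega_B,16\rho_B),\qquad
 P_k(B)=\{h_B>4^k\eta_B\}\times D(\omega_B,2^{k+4}\rho_B),\quad k\ge1 .
\]
On $P_0(B)$ we have $M_S\one_\Omega\gtrsim1$. Hence \eqref{eq:MS} shows that $\bigcup_BP_0(B)$ has measure $\lesssim\tmu(\Omega)$.

To treat the other sets, define
\[
 \Omega_j=\big\{(t,\omega):\{t\}\times D(\omega,2^{-j})\subset\Omega\big\},\qquad j\in\mathbb Z .
\]
Each $\Omega_j$ is a finite union of products of an interval and a closed set, and $\Omega_j\subset\Omega_{j+1}\subset\Omega$. By \eqref{eq:rho},
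\[
 Q_B:=I_B\times D(\omega_B,\rho_B)\subset\Omega_{n(B)} .
\]
Call a pair $(B,k)$ with $k\ge1$ \emph{interior} if
\[
 \tmu\big(Q_B\cap\Omega_{n(B)-k-5}\big)>\tfrac12\tmu(Q_B),
\]
and a \emph{boundary pair} otherwise.

\smallskip
\emph{Interior pairs.} Let $(B,k)$ be interior. By Fubini's theorem there are $\omega'\in D(\omega_B,\rho_B)$ and $E\subset I_B$ such that $\nu(E)>\nu(I_B)/2$ and $E\times D(\omega',2^{k+5}\rho_B)\subset\Omega$. The last cap contains $D(\omega_B,2^{k+4}\rho_B)$. Therefore
\[
 \nu(I_B)<2\nu(I_B\cap\Omega_\omega)\qquad\text{for all }\omega\in D(\omega_B,2^{k+4}\rho_B).
\]
Let $U$ be the union of the sets $P_k(B)$ over all interior pairs. For each $\omega$, the section $U_\omega$ is covered by finitely many intervals $I_B$ that satisfy this inequality. Passing to a reduced subfamily gives $\nu(U_\omega)\le4\nu(\Omega_\omega)$. Thus $\tmu(U)\le4\tmu(\Omega)$.

\smallskip
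\emph{Boundary pairs.} Fix $n,k\ge1$, and put
\[
 \rho=2^{-n},\qquad \ell=2\cdot4^k\rho^2,\qquad G^{n,k}=\Omega_n\setminus\Omega_{n-k-5}.
\]
Consider the balls $B\in\cF$ such that $n(B)=n$, the pair $(B,k)$ is a boundary pair, and $P_k(B)\ne\emptyset$. Let $U^{n,k}$ be the union of the corresponding sets $P_k(B)$. For each of these balls,
\begin{equation}\label{eq:charge}
 \rho^{2m}\nu(I_B)\simeq\tmu(Q_B)\le2\tmu(Q_B\cap G^{n,k}).
\end{equation}
Moreover, \eqref{eq:rho} gives $2\ell\le4^k\eta_B<8\ell$. Together with $(W_q)$, this shows that
\begin{equation}\label{eq:deep}
 \sup h_B>2\ell,\qquad \{h_B>4^k\eta_B\}\subset\{h_B>\ell\},\qquad
 \nu\{h_B>\ell\}\lesssim4^{-kq}\nu(I_B).
\end{equation}

Fix $\omega\in S$, and apply Lemma~\ref{lem:overlap} to those of these balls for which $|\omega-\omega_B|\le2^{k+4}\rho$. For the resulting subfamily $\cF'$, the rectangles $Q_B$ have overlap at most $6$ and lie in $[0,R)\times D(\omega,2^{k+5}\rho)$. By \eqref{eq:deep} and \eqref{eq:charge},
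\begin{align*}
 \nu\big((U^{n,k})_\omega\big)
 &\le\sum_{B\in\cF'}\nu\{h_B>\ell\}
 \lesssim4^{-kq}\rho^{-2m}\sum_{B\in\cF'}\tmu(Q_B\cap G^{n,k})\\
 &\lesssim4^{-kq}\rho^{-2m}\,\tmu\Big(G^{n,k}\cap\big([0,R)\times D(\omega,2^{k+5}\rho)\big)\Big).
\end{align*}
The two ends of this chain do not involve $\cF'$, so we may integrate in $\omega$. A cap of radius $2^{k+5}\rho$ has measure $\lesssim4^{km}\rho^{2m}$, and Fubini's theorem yields
\[
 \tmu(U^{n,k})\lesssim4^{-k(q-m)}\tmu(G^{n,k}).
\]
Since the sets $\Omega_j$ increase, $\sum_n\one_{G^{n,k}}\le(k+5)\one_\Omega$. As $q>m$, we conclude that
\[
 \sum_{k\ge1}\sum_{n\ge1}\tmu(U^{n,k})\lesssim\sum_{k\ge1}(k+5)4^{-k(q-m)}\,\tmu(\Omega)\lesssim\tmu(\Omega).
\]
Adding the three contributions proves the proposition.
\end{proof}

\begin{remark}\label{rem:reduction}
The set $\{M_\mu f>\lambda\}$ is a countable union of balls of $\cB$ on which the mean of $|f|$ exceeds $\lambda$. Under $(W_q)$ with $q>m$, its measure is therefore controlled by the supremum of $\tmu(\bigcup_{B\in\cF}\Gamma_B)$ over finite families $\cF$ of such balls.
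\end{remark}

\subsection{Estimates on the rectangles}

Put $v_B=1+(h_B/\eta_B)^m$.

\begin{lemma}\label{lem:pointwise}
If $B\in\cB$ and $\omega\in D(\omega_B,\sqrt{\eta_B})$, then
\[
 \frac1{\mu(B)}\int_B|f|\,d\mu\lesssim\avg{v_B\,M_Sf(\cdot,\omega)} .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sections}(i), the section of $B$ at radius $t$ lies in $D(\omega,2\sqrt{h_B(t)}+\sqrt{\eta_B})$. This cap has measure $\lesssim\eta_B^mv_B(t)$. The integral of $|f(t,\cdot)|$ over the section is thus $\lesssim\eta_B^mv_B(t)M_Sf(t,\omega)$. Integrate in $t$ and use \eqref{eq:mass}.
\end{proof}

The summation over intervals in the next proof follows the standard argument for Lorentz spaces; compare \cite{CHK}.

\begin{proposition}\label{prop:restricted}
Let $1<p<\infty$ and assume $(W_{mp'})$. Then
\[
 \mu\{M_\mu\one_E>\lambda\}\lesssim\lambda^{-p}\mu(E)
\]
for all Borel sets $E\subset X$ and $\lambda>0$. Consequently, $M_\mu$ is bounded on $L^r(d\mu)$ for all $r>p$.
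\end{proposition}

\begin{proof}
By $(W_{mp'})$, we have $\nu\{v_B>y\}\lesssim y^{-p'}\nu(I_B)$ for $y>0$. So for a Borel set $Z\subset I_B$ with $\nu(Z)=u\,\nu(I_B)$,
\begin{equation}\label{eq:vZ}
 \avg{v_B\one_Z}\lesssim\int_0^\infty\min\{u,y^{-p'}\}\,dy\lesssim u^{1/p}.
\end{equation}

Let $\cF$ be a finite family of balls on which the mean of $\one_E$ exceeds $\lambda$, and let $\Omega=\bigcup_{B\in\cF}\Gamma_B$. Put $Z^s=\{M_S\one_E>s\}$, and note that $M_S\one_E\le1$. If $B\in\cF$ and $\omega\in D(\omega_B,\sqrt{\eta_B})$, then Lemma~\ref{lem:pointwise}, the layer cake formula and \eqref{eq:vZ} give
\[
 \lambda\,\nu(I_B)^{1/p}\lesssim\int_0^1\nu\big(I_B\cap(Z^s)_\omega\big)^{1/p}\,ds .
\]
For fixed $\omega$, the section $\Omega_\omega$ is the union of these intervals $I_B$. Take the $\ell^p$ norm over a reduced subfamily. By Minkowski's inequality,
\[
 \lambda\,\nu(\Omega_\omega)^{1/p}\lesssim\int_0^1\nu\big((Z^s)_\omega\big)^{1/p}\,ds .
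\]
Now take the $L^p(d\sigma)$ norm. Minkowski's inequality and \eqref{eq:MS} yield
\[
 \lambda\,\tmu(\Omega)^{1/p}\lesssim\int_0^1\tmu(Z^s)^{1/p}\,ds
 \lesssim\mu(E)^{1/p}\int_0^1s^{-1/p}\,ds\lesssim\mu(E)^{1/p}.
\]
Since $mp'>m$, Remark~\ref{rem:reduction} gives the first assertion. The second follows by interpolating this restricted weak type estimate with the trivial $L^\infty$ bound; see \cite[Chapter~V]{StW}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Clearly (a) implies (b), and (b) implies (c).

Every point of $B^*$ belongs to a rotation of $B$. For a radial function $f\ge0$ we therefore have
\begin{equation}\label{eq:radial}
 M_\mu f\ge\frac1{\mu(B)}\int_Bf\,d\mu=\frac1{\mu(B)}\int_{B^*}fw_B\,d\mu\qquad\text{on }B^*.
\end{equation}
Assume (c) and take $f=w_B^{p'-1}$. Then
\[
 \frac{\mu(B^*)^{1/p}}{\mu(B)}\int_{B^*}w_B^{p'}\,d\mu\le C\Big(\int_{B^*}w_B^{p'}\,d\mu\Big)^{1/p}.
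\]
The integral is positive and finite, so this rearranges to \eqref{eq:RH}.

Finally, assume (d). By Lemma~\ref{lem:RHtoW}, $(W_{q_1})$ holds for some $q_1>mp'$. Write $q_1=mp_1'$, so that $1<p_1<p$. By Proposition~\ref{prop:restricted}, $M_\mu$ is bounded on $L^r(d\mu)$ for every $r>p_1$. This proves (a) and the last statement of the theorem. \qed

\section{Endpoint estimates and critical exponents}\label{sec:endpoint}

\subsection{Proof of Theorem~\ref{thm:endpoint}}

For $B\in\cB$ and $s>0$, put
\[
 E_s=\{x\in B^*:h_B(|x|)>s\eta_B\},\qquad u_s=\mu(E_s)/\mu(B^*).
\]
Lemma~\ref{lem:sections}(i) and \eqref{eq:mass} give a constant $c_0=c_0(d)>0$ such that
\begin{equation}\label{eq:Es}
 \mu(B\cap E_s)\ge c_0s^mu_s\,\mu(B).
\end{equation}

(i) Restricted weak type implies \eqref{eq:restricted}, by \eqref{eq:radial} with $f=\one_E$. Conversely, \eqref{eq:restricted} and \eqref{eq:Es} give $s^mu_s\lesssim u_s^{1/p}$. This is $(W_{mp'})$, and Proposition~\ref{prop:restricted} applies.

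\smallskip
(ii) Necessity is clear. For sufficiency, let $c=1/(2C)$, fix $B\in\cB$, and put $E=\{x\in B^*:h_B(|x|)>H_B(c)\}$. Then $\mu(E)\le c\mu(B^*)$ by \eqref{eq:rearr}. If $\mu(B\cap E)>\alpha\mu(B)$, then \eqref{eq:radial} would give $\mu(B^*)\le C\mu(E)\le\mu(B^*)/2$, which is impossible. Hence
\[
 (1-\alpha)\mu(B)\le\mu(B\setminus E)\lesssim H_B(c)^m\nu(I_B).
\]
By \eqref{eq:mass}, this is \eqref{eq:quantile} with $q=m$. Lemma~\ref{lem:improve} gives $(W_{q_1})$ for some $q_1>m$, and Proposition~\ref{prop:restricted} finishes the argument.

\smallskip
(iii) Suppose $s\ge1$ and $u_s>0$. Apply \eqref{eq:modular} to $f=\one_{E_s}$ and $\lambda=c_0s^mu_s/2$. By \eqref{eq:radial} and \eqref{eq:Es},
\[
 1\lesssim u_s\Phi_\beta(1/\lambda)\lesssim s^{-m}\big(1+\log(1/u_s)\big)^\beta .
\]
Thus there is a constant $A$, independent of $B$, such that
\begin{equation}\label{eq:exp}
 \nu\{h_B>s\eta_B\}\le A\exp(-s^{m/\beta}/A)\,\nu(I_B),\qquad s>0 .
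\end{equation}
In particular, $(W_q)$ holds for every $q>m$, and $\avg{\exp(\kappa v_B^{1/\beta})}\lesssim1$ for some fixed $\kappa>0$. Put $\psi(y)=y(\log^+y)^\beta$. Considering separately $y\le\exp(\kappa v^{1/\beta}/2)$ and the opposite case, we see that
\begin{equation}\label{eq:young}
 vy\lesssim\exp(\kappa v^{1/\beta})+\psi(y),\qquad v,y\ge0 .
\end{equation}

Now let $f$ be arbitrary. By homogeneity we may take $\lambda=1$. If the mean of $|f|$ on $B$ exceeds $1$ and $\omega\in D(\omega_B,\sqrt{\eta_B})$, then Lemma~\ref{lem:pointwise} and \eqref{eq:young} give
\[
 K\le C_2+C_2\avg{\psi(KM_Sf(\cdot,\omega))}\qquad\text{for all }K>0,
\]
with $C_2$ independent of $K$. With $K=2C_2$ we obtain $\nu(I_B)\le\int_{I_B}\psi(KM_Sf(t,\omega))\,d\nu(t)$. Sum over a reduced subfamily for each $\omega$, integrate in $\omega$, and use Remark~\ref{rem:reduction}. This gives
\begin{equation}\label{eq:psi}
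 \mu\{M_\mu f>1\}\lesssim\int_Y\psi(KM_Sf)\,d\tmu .
\end{equation}
By \eqref{eq:MS}, the right side is at most a constant times
\begin{align*}
 \int_{1/2}^\infty(1+\log^+s)^\beta\,\tmu\{KM_Sf>s\}\,ds
 &\lesssim\int_X|f|\int_{\{1/2<s<2K|f|\}}(1+\log^+s)^\beta\,\frac{ds}s\,d\mu\\
 &\lesssim\int_X\Phi_{\beta+1}(|f|)\,d\mu .
\end{align*}
This proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:examples}}

We use the one-dimensional case of Borell's inequality \cite{Bo}. It states that if $d\nu=g\,dt$, where $g^{-1/N}$ is convex and $N>1$, then
\[
 \nu\big((1-\theta)J_0+\theta J_1\big)^{-1/(N-1)}\le(1-\theta)\nu(J_0)^{-1/(N-1)}+\theta\,\nu(J_1)^{-1/(N-1)}
\]
for $0<\theta<1$ and all intervals $J_0,J_1$ of positive finite measure. In our case $g$ is a constant multiple of $t^{d-1}\gamma(t)$. Since $h_B$ is concave, the function
\[
 \phi(\ell)=\big(\nu\{h_B>\ell\}/\nu(I_B)\big)^{-1/(N-1)}
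\]
is convex on $[0,\infty)$, with values in $[1,\infty]$ and $\phi(0)=1$. For $\ell_0=2^{1/m}\eta_B$, Chebyshev's inequality gives $\phi(\ell_0)\ge2^{1/(N-1)}$. By convexity,
\[
 \phi(\ell)\ge(2^{1/(N-1)}-1)\,\ell/\ell_0,\qquad\ell\ge\ell_0 .
\]
Hence $(W_{N-1})$ holds. As $N-1=mp_N'$, the positive assertions follow from Proposition~\ref{prop:restricted}.

For the example, let $F$ be the function on $[0,\infty)$ that equals $e^{n^2}$ at each integer $n\ge0$ and is affine between consecutive integers. It is convex and increasing. Define
\[
 \gamma(t)=\min\{1,t^{1-d}F(t)^{-N}\},\qquad\gamma(0)=1 .
\]
Then $\gamma$ is continuous, positive and nonincreasing, and
\[
 (t^{d-1}\gamma(t))^{-1/N}=\max\{t^{-(d-1)/N},F(t)\}
\]
is convex. For $n\ge1$, take a ball $B$ with $I_B=(n,n+1)$, and put $\varepsilon=(e^{2n+1}-1)^{-1}$. In the variable $s=t-n$, the density of $\nu$ on $I_B$ is proportional to $(\varepsilon+s)^{-N}$, and $h_B\simeq n^{-2}s(1-s)$. Since $m<N-1$,
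\begin{gather*}
 \int_0^1\frac{ds}{(\varepsilon+s)^N}\simeq\varepsilon^{1-N},\qquad
 \int_0^1\frac{s^m\,ds}{(\varepsilon+s)^N}\lesssim\varepsilon^{m+1-N},\\
 \int_0^1\frac{(s(1-s))^{N-1}}{(\varepsilon+s)^N}\,ds\gtrsim\log\frac1\varepsilon .
\end{gather*}
It follows that $\eta_B\lesssim n^{-2}\varepsilon$ and
\[
 \avg{h_B^{N-1}}\big/\eta_B^{N-1}\gtrsim\log(1/\varepsilon)\longrightarrow\infty\qquad(n\to\infty).
\]
So \eqref{eq:RH} fails for $p=p_N$. By Theorem~\ref{thm:main}, $M_\mu$ is not of weak type $(p_N,p_N)$. \qed

\begin{remark}\label{rem:examples}
As $N$ runs over $((d+1)/2,\infty)$, the exponent $p_N$ takes every value in $(1,\infty)$. Two known sharp theorems also appear as special cases.

First, hyperbolic volume on the unit ball has density comparable to $\gamma(t)=(1-t)^{-d}$, and $(t^{d-1}\gamma(t))^{-1/d}=t^{1/d-1}-t^{1/d}$ is convex. Since $p_d=2$, we recover the restricted weak type $(2,2)$ estimate of Ionescu \cite{Io} for real hyperbolic spaces.

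Second, suppose that $t^{d-1}\gamma(t)$ is log-concave, as for the Gaussian measure. The Pr\'ekopa--Leindler inequality shows that $\ell\mapsto\nu\{h_B>\ell\}$ is log-concave. The argument above then gives \eqref{eq:exp} with $\beta=m$, and hence \eqref{eq:psi}. For radial $f$ we have $M_Sf=|f|$, so \eqref{eq:modular} holds for radial functions with exponent $(d-1)/2$. For general functions it holds with exponent $(d+1)/2$. The latter exponent is optimal for the Gaussian measure by \cite{SS}, so the increment in Theorem~\ref{thm:endpoint}(iii) is attained.
\end{remark}

\end{document}
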